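\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\KR}{{\mathrm{KR}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Equidivisibility of profinite coproducts: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \pv V be a pseudovariety of semigroups closed under two-sided
  Karnofsky--Rhodes expansion. Almeida and Costa proved that finite
  \pv V-coproducts preserve the property of being a finitely
  generated, equidivisible and letter super-cancellative pro-\pv V
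  semigroup. We give a short proof of this theorem, based on a
  maximality property of paths in the two-sided Cayley graph. Their
  characterization of strong KR-covers follows at once. By a separate
  argument, we also show that equidivisibility alone is preserved by
  finite \pv V-coproducts, which answers one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

Equidivisibility is the property, familiar from Levi's lemma for
words~\cite{Levi}, that two factorizations of an element can always be
refined to a single one. McKnight and Storey~\cite{MS} showed that it
holds in completely simple semigroups and that it passes to free
products. It entered profinite semigroup theory
through~\cite{AC09,HRS}, and it underlies later structural work such
as~\cite{ACCZ,ACG}. The pseudovarieties whose finitely generated free
profinite semigroups are equidivisible were determined in~\cite{AC17}.
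Apart from those consisting of completely simple semigroups, they are
the ones closed under two-sided Karnofsky--Rhodes expansion.

For a pseudovariety \pv V of the latter kind, Almeida and
Costa~\cite{AC22} obtained a profinite counterpart of the result on
free products. Their main theorem \cite[Theorem~9.2]{AC22} says that
a finite \pv V-coproduct of finitely generated, equidivisible, letter
super-cancellative pro-\pv V semigroups has the same three properties.
Its proof goes through a characterization of these semigroups as
strong KR-covers. The hard part of that characterization is a case
analysis of the first disagreement between the sequences of transition
edges of two pseudowords, supported by a factorization lemma
from~\cite{AC17}. It is then combined with two closure theorems, for
KR-covers and for strong KR-covers of the trivial semigroup, both of
which rely on the functoriality of the expansion under change of
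alphabet.

In this paper we give a shorter proof. We keep from~\cite{AC22} the
plan of lifting finite quotients to their expansions, a technique that
goes back to~\cite{RS01}, as well as the easy deduction of
equidivisibility and cancellation from such liftings. What is new is
the construction of the liftings. The occurrences of letters in an
element $s$ of a factor determine a chain of edges in the two-sided
Cayley graph. This chain contains the path of every word close enough
to~$s$, and no further transition edge can be fitted into such a path.
Hence all words close to $s$ have the same transition edges. This
observation replaces the case analysis and needs no pseudowords. It
also applies directly in the graph of a quotient of the coproduct, so
that functoriality and the two intermediate closure theorems are not
needed either.

The proof is completed in Subsection~\ref{sec:main}. In
Subsection~\ref{sec:byproducts} we recover in a few lines the
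characterization of strong KR-covers and the closure theorem for
KR-covers. Section~\ref{sec:general} is a supplement, on which nothing
earlier depends. There we remove the hypotheses of finite generation
and cancellation, and so settle \cite[Problem~9.3]{AC22} for finite
coproducts.

\section{Preliminaries}

General background may be found in~\cite{Alm,RS09}. Alphabets are
finite, finite semigroups are discrete, and compact spaces are
Hausdorff. We write $S^I$ for the semigroup $S$ with a new, isolated,
identity $I$ adjoined, and we identify $(A^+)^I$ with~$A^*$.
Homomorphisms are extended by $I\mapsto I$.

Throughout, \pv V is a pseudovariety of finite semigroups. A compact
semigroup is \emph{pro-\pv V} if its points are separated by
continuous homomorphisms into members of~\pv V. A \emph{finite
  quotient} of a profinite semigroup $S$ is a continuous homomorphism
$\varphi:S\to T$ onto a finite semigroup. Any two finite quotients
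factor through a third, and the fibers of finite quotients form a
basis of the topology. If $S$ is pro-\pv V, then $T\in\pv V$
\cite[Proposition~3.7]{Alm}. A mapping $\kappa:A\to S$ is
\emph{generating} if its extension $A^+\to S$, also denoted $\kappa$,
has dense image.

A \emph{cut} of $s\in S$ is a pair $(u,v)\in S^I\times S^I$ with
$uv=s$. Following \cite[Section~4]{ACCZ}, we quasi-order
$S^I\times S^I$ by letting
\[
  (u,v)\leq(x,y)\quad\text{if}\quad
  ut=x\text{ and }v=ty\text{ for some }t\in S^I.
\]
Two pairs are \emph{equivalent} if each is below the other.
Homomorphisms preserve~$\leq$. The semigroup $S$ is
\emph{equidivisible} if any two cuts of the same element are
comparable. It is enough to check this for cuts in $S\times S$, since
every cut of $s$ lies between $(I,s)$ and $(s,I)$.

\begin{Lemma}\label{l:compact}
  Let $S$ be a profinite semigroup. Two incomparable elements of
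  $S^I\times S^I$ have incomparable images under some finite quotient.
\end{Lemma}

\begin{proof}
  Comparable pairs of pairs form the set $C$ of all quadruples
  $(u,ty,ut,y)$ and $(ut,y,u,ty)$ with $u,t,y\in S^I$. This set is
  compact, so a quadruple outside $C$ is mapped outside $\varphi(C)$
  by some finite quotient $\varphi:S\to T$. As $\varphi$ is onto,
  $\varphi(C)$ is the corresponding set for~$T$.
\end{proof}

Suppose that the compact semigroup $S$ is topologically generated by a
finite subset~$A$. Then $S=AS^I$, because $AS^I$ is closed and dense.
One says that $S$ is \emph{letter super-cancellative} with respect to
$A$ if, for $a,b\in A$ and $u,v\in S^I$, each of the equalities
$au=bv$ and $ua=vb$ forces $a=b$ and $u=v$.

The \emph{\pv V-coproduct} of a nonempty family of pro-\pv V
semigroups $S_i$ is their coproduct in the category of pro-\pv V
semigroups. It is thus a pro-\pv V semigroup $S$, with continuous
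homomorphisms $\iota_i:S_i\to S$, such that every family of continuous
homomorphisms $\beta_i:S_i\to U$ into a pro-\pv V semigroup has the
form $\beta_i=\beta\circ\iota_i$ for exactly one continuous
homomorphism $\beta:S\to U$. Taking for $U$ the closed subsemigroup
generated by the sets $\iota_i(S_i)$, one sees that these sets
generate $S$ topologically.

\section{Transition edges in the two-sided Cayley graph}

Let $\psi:A^+\to T$ be a homomorphism onto a finite semigroup. The
\emph{two-sided Cayley graph} $\Gamma_\psi$ has vertex set
$T^I\times T^I$ and, for all $l,r\in T^I$ and $a\in A$, an edge
\[
  (l,a,r):\quad(l,\psi(a)r)\longrightarrow(l\psi(a),r).
\]
There is a (possibly empty) path from $p$ to $q$ if and only if
$p\leq q$. An edge is a \emph{transition edge} if there is no path
from its end to its beginning. Note that no edge ends at a vertex
$(I,r)$ and no edge begins at a vertex $(l,I)$.

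A word $w\in A^+$ labels a path $p_w$ from $(I,\psi(w))$ to
$(\psi(w),I)$. Its vertices are the images of the cuts of~$w$, and its
edges are the triples $(\psi(w_1),a,\psi(w_2))$ with $w=w_1aw_2$.
Write $w\equiv_\psi w'$ if $\psi(w)=\psi(w')$ and the paths $p_w$ and
$p_{w'}$ have the same transition edges. This is a congruence of
finite index, and $T_\psi^\KR=A^+/{\equiv_\psi}$ is the
\emph{two-sided Karnofsky--Rhodes expansion} of $T$ with respect
to~$\psi$. The natural homomorphisms are denoted
$\psi^\KR:A^+\to T_\psi^\KR$ and $\pi_\psi:T_\psi^\KR\to T$. The
pseudovariety \pv V is \emph{closed} under this expansion if
$T_\psi^\KR\in\pv V$ for every such $\psi$ with $T\in\pv V$.

Say that an edge $e$ \emph{precedes} an edge $f$ if there is a
(possibly empty) path from the end of $e$ to the beginning of~$f$. Two
edges are \emph{comparable} if they are equal or one precedes the
other. Our proof rests on the following maximality property.

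\begin{Lemma}\label{l:maximal}
  A transition edge which is comparable with every edge of $p_w$ is an
  edge of~$p_w$.
\end{Lemma}

\begin{proof}
  Let $p_w=e_1\cdots e_n$, and let $f$ be comparable with, but
  different from, each~$e_k$. Since $e_n$ precedes no edge, $f$
  precedes~$e_n$. Take the least $k$ such that $f$ precedes~$e_k$.
  Since no edge precedes $e_1$, we have $k>1$, and so $e_{k-1}$
  precedes~$f$. We get a path from the end of $f$ to its beginning,
  through the vertex between $e_{k-1}$ and~$e_k$. Thus $f$ is not a
  transition edge.
\end{proof}

We also need two immediate properties of the congruence.

\begin{Lemma}\label{l:congruence}
  Suppose that $w\equiv_\psi w'$.
  \begin{enumerate}
  \item Every vertex of $p_w$ is equivalent to some vertex of
    $p_{w'}$, and is therefore comparable with all vertices
    of~$p_{w'}$.
  \item If $w$ is a letter, then $w'=w$.
  \end{enumerate}
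\end{Lemma}

\begin{proof}
  (1) A vertex of $p_w$ is equivalent to the end of the last
  transition edge before it, or to $(I,\psi(w))$ if there is no such
  edge. Either vertex lies on~$p_{w'}$.

  (2) The edge $(I,w,I)$ is a transition edge, and no path of length
  greater than one contains it.
\end{proof}

\section{KR-covers and equidivisibility}

The notions and arguments of this section are due to Almeida and Costa
(cf.\ \cite[Theorem~6.1 and Proposition~8.7]{AC22}). We include proofs
in order to be self-contained.

\begin{Def}
  A profinite semigroup $S$ is a \emph{KR-cover} if every finite
  quotient $\varphi:S\to T$ factors as $\pi_\psi\circ\beta$, for some
  onto homomorphism $\psi:A^+\to T$ and some continuous homomorphism
  $\beta:S\to T_\psi^\KR$.

  Let $T$ be a finite continuous homomorphic image of $S$ and let
  $\kappa:A\to S$ be a generating mapping on a finite alphabet. Then
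  $S$ is a \emph{strong KR-cover of $T$} with respect to $\kappa$ if,
  for every finite quotient $\varphi:S\to T$, with
  $\psi=\varphi\circ\kappa$, some continuous homomorphism $\beta$
  makes the following diagram commute:
  \[
    \xymatrix@C=16mm@R=10mm{
      A^+\ar[r]^\kappa\ar[d]_{\psi^\KR}
      & S\ar[d]^\varphi\ar@{-->}[ld]_\beta\\
      T_\psi^\KR\ar[r]_{\pi_\psi} & T.}
  \]
  If this holds for every $T$, with respect to some $\kappa$, then $S$
  is a \emph{strong KR-cover}.
\end{Def}

Strong KR-covers are clearly KR-covers. By density, the diagram
commutes as soon as $\beta(\kappa(a))=\psi^\KR(a)$ for every letter
$a\in A$.

\begin{Prop}\label{p:easy}
  Every KR-cover $S$ is equidivisible. If $S$ is also a strong
  KR-cover of the trivial semigroup with respect to $\kappa:A\to S$,
  then it is letter super-cancellative with respect to~$\kappa(A)$.
\end{Prop}

\begin{proof}
  Let $uv=xy$ in $S$, and let $\varphi=\pi_\psi\circ\beta$ be a finite
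  quotient. Choose words $\bar u,\bar v,\bar x,\bar y$ representing
  $\beta(u),\beta(v),\beta(x),\beta(y)$. Then
  $\bar u\bar v\equiv_\psi\bar x\bar y$, so the vertices
  $(\varphi(u),\varphi(v))$ of $p_{\bar u\bar v}$ and
  $(\varphi(x),\varphi(y))$ of $p_{\bar x\bar y}$ are comparable by
  Lemma~\ref{l:congruence}(1). By Lemma~\ref{l:compact}, so are
  $(u,v)$ and $(x,y)$.

  Under the additional hypothesis, we may take $\beta$ with
  $\beta\circ\kappa=\psi^\KR$. Then no element of $\kappa(A)$ lies in
  $S^2$, for otherwise a letter would be congruent to a longer word,
  contrary to Lemma~\ref{l:congruence}(2). Let $au=bv$, with
  $a,b\in\kappa(A)$ and $u,v\in S^I$. By equidivisibility and
  symmetry, we may assume that $at=b$ and $u=tv$ for some $t\in S^I$.
  Since $b\notin S^2$, we get $t=I$, that is, $a=b$ and $u=v$. The
  equality $ua=vb$ is treated dually.
\end{proof}

\section{Profinite coproducts in the letter super-cancellative case}

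\subsection{The main theorem}\label{sec:main}

We now prove \cite[Theorem~9.2]{AC22}.

\begin{Thm}\label{t:main}
  Let \pv V be closed under two-sided Karnofsky--Rhodes expansion. If
  the pro-\pv V semigroups $S_1,\ldots,S_n$ are finitely generated,
  equidivisible and letter super-cancellative, then so is their \pv
  V-coproduct.
\end{Thm}

The work is done by the next proposition. Note that $\varphi$ need not
be onto and that $A$ may be larger than~$B$.

\begin{Prop}\label{p:lift}
  Let $R$ be an equidivisible compact semigroup which is letter
  super-cancellative with respect to~$B$. Let $\psi:A^+\to T$ be a
  homomorphism onto a finite semigroup, where $A\supseteq B$, and let
  $\varphi:R\to T$ be a continuous homomorphism that agrees with
  $\psi$ on~$B$. Then some continuous homomorphism
  $\beta:R\to T_\psi^\KR$ agrees with $\psi^\KR$ on~$B$.
\end{Prop}

\begin{proof}
  Let $\kappa:B^+\to R$ be the evaluation homomorphism. To each edge
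  $e=(l,b,r)$ of $\Gamma_\psi$ with $b\in B$, associate the compact
  set
  \[
    R_e=\{xby\mid x,y\in R^I,\ \varphi(x)=l,\ \varphi(y)=r\}.
  \]
  If $w\in B^+$ and $e$ is an edge of $p_w$, then $\kappa(w)\in R_e$.

  We claim that $e$ and $f$ are comparable whenever $R_e$ meets~$R_f$.
  Indeed, let $xby=x'b'y'$, with $e=(\varphi(x),b,\varphi(y))$ and
  $f=(\varphi(x'),b',\varphi(y'))$. By equidivisibility and symmetry,
  we may assume that $xt=x'$ and $by=tb'y'$ for some $t\in R^I$. If
  $t=I$, then cancellation gives $b=b'$ and $y=y'$, whence $e=f$.
  Otherwise $t=ct'$ with $c\in B$ and $t'\in R^I$, and cancellation
  gives $c=b$ and $y=t'b'y'$. Then $(xb,y)\leq(x',b'y')$, and applying
  $\varphi$ shows that $e$ precedes~$f$.

  For $s\in R$, consider the open neighborhood
  \[
    U_s=\varphi^{-1}(\varphi(s))\setminus
    \bigcup_{e\,:\,s\notin R_e}R_e
  \]
  of~$s$. If $\kappa(w),\kappa(w')\in U_s$, then $s\in R_e$ for every
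  edge $e$ of $p_w$ or of~$p_{w'}$. By the claim, all these edges are
  pairwise comparable. By Lemma~\ref{l:maximal}, each of the two paths
  contains the transition edges of the other, and so
  $w\equiv_\psi w'$.

  As $\kappa(B^+)$ is dense, we may therefore define
  $\beta(s)=\psi^\KR(w)$, where $w\in B^+$ is any word with
  $\kappa(w)\in U_s$. If $s'\in U_s$, then the nonempty open set
  $U_s\cap U_{s'}$ contains some $\kappa(w)$, so that
  $\beta(s')=\beta(s)$. Thus $\beta$ is continuous. It satisfies
  $\beta(\kappa(w))=\psi^\KR(w)$ for all $w\in B^+$, so it is
  multiplicative on a dense subsemigroup of~$R$, and hence on~$R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $S$ be the coproduct and let $S_i$ be letter super-cancellative
  with respect to~$A_i$. The $\iota_i$ restrict to a generating
  mapping $\kappa:A\to S$ on the disjoint union $A$ of the~$A_i$. Let
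  $\varphi:S\to T$ be a finite quotient and put
  $\psi=\varphi\circ\kappa$. Proposition~\ref{p:lift}, applied to
  $\varphi\circ\iota_i$, gives a continuous homomorphism
  $\beta_i:S_i\to T_\psi^\KR$ that agrees with $\psi^\KR$ on~$A_i$.
  Since $T_\psi^\KR\in\pv V$, the $\beta_i$ induce a continuous
  homomorphism $\beta:S\to T_\psi^\KR$, and
  $\beta(\kappa(a))=\psi^\KR(a)$ for all $a\in A$. Hence $S$ is a
  strong KR-cover, and Proposition~\ref{p:easy} applies.
\end{proof}

\subsection{Two results on KR-covers}\label{sec:byproducts}

The next two statements are \cite[Theorems~8.9 and~7.1]{AC22}. They
are steps in the original proof of Theorem~\ref{t:main}, and are of
independent interest.

\begin{Cor}
  For a finitely generated profinite semigroup $S$, the following are
  equivalent:
  \begin{enumerate}
  \item $S$ is equidivisible and letter super-cancellative;
  \item $S$ is a strong KR-cover;
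  \item $S$ is both a KR-cover and a strong KR-cover of the trivial
    semigroup.
  \end{enumerate}
\end{Cor}

\begin{proof}
  Proposition~\ref{p:lift}, with $R=S$ and $A=B$, gives
  (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is clear,
  and (3)$\Rightarrow$(1) is Proposition~\ref{p:easy}.
\end{proof}

\begin{Prop}
  If\/ \pv V is closed under two-sided Karnofsky--Rhodes expansion,
  then the \pv V-coproduct $S$ of any nonempty family of pro-\pv V
  KR-covers $S_i$ is a KR-cover.
\end{Prop}

\begin{proof}
  Let $\varphi:S\to T$ be a finite quotient. Take the set $T$ as an
  alphabet~$A$, and let $\psi:A^+\to T$ be evaluation. By hypothesis,
  $\varphi\circ\iota_i=\pi_{\psi_i}\circ\beta_i$, where $\psi_i$ maps
  some $A_i^+$ onto $T_i=\varphi(\iota_i(S_i))$ and $\beta_i$ is a
  continuous homomorphism. Let $\alpha_i:A_i^+\to A^+$ replace each
  letter $a$ by the letter $\psi_i(a)$. Relabeling edges in this way
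  gives a graph morphism $\Gamma_{\psi_i}\to\Gamma_\psi$ that sends
  $p_w$ to $p_{\alpha_i(w)}$. Under a graph morphism, only a
  transition edge can be sent to a transition edge. Hence
  $w\equiv_{\psi_i}w'$ implies $\alpha_i(w)\equiv_\psi\alpha_i(w')$,
  and $\alpha_i$ induces a homomorphism
  $\eta_i:(T_i)_{\psi_i}^\KR\to T_\psi^\KR$ with
  $\pi_\psi\circ\eta_i=\pi_{\psi_i}$. As $T_\psi^\KR\in\pv V$, the
  mappings $\eta_i\circ\beta_i$ induce a continuous homomorphism
  $\beta:S\to T_\psi^\KR$, and $\pi_\psi\circ\beta=\varphi$.
\end{proof}

\section{Profinite coproducts without cancellation}\label{sec:general}

An equidivisible profinite semigroup need not be a KR-cover
\cite[Proposition~6.4]{AC22}, so the liftings used above are not
available in general. Nevertheless, the following holds.

\begin{Thm}\label{t:general}
  Let \pv V be closed under two-sided Karnofsky--Rhodes expansion. If
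  the pro-\pv V semigroups $S_1,\ldots,S_n$ are equidivisible, then so
  is their \pv V-coproduct~$S$.
\end{Thm}

We keep these hypotheses throughout the section. The proof comes after
three lemmas.

\subsection{Reduction to a free product of finite semigroups}

Fix a finite quotient $\varphi:S\to T$ and put
$\varphi_i=\varphi\circ\iota_i$. Consider the pairs $(uv,xy)$, with
$u,v,x,y\in S_i^I$, such that $(\varphi_i(u),\varphi_i(v))$ and
$(\varphi_i(x),\varphi_i(y))$ are incomparable. They form a compact
set, which misses the diagonal because $S_i$ is equidivisible. By
compactness, it misses the kernel of some finite quotient
$\rho_i:S_i\to F_i$, and we may assume that
$\varphi_i=\gamma_i\circ\rho_i$ for a homomorphism
$\gamma_i:F_i\to T$. Thus any two cuts of an element of $F_i$ have
comparable images under~$\gamma_i$.

Let $F$ be the abstract free product of the $F_i$, and let
$\gamma:F\to T$ be the onto homomorphism induced by the~$\gamma_i$.
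View the disjoint union $A$ of the $F_i$ as an alphabet, let
$\theta:A^+\to F$ be the natural homomorphism, and put
$\psi=\gamma\circ\theta$. Each element of $F$ has a unique normal form
$a_1\cdots a_m$, in which consecutive letters come from different
factors. Its cuts are the pairs
\begin{equation}\label{eq:cuts}
  (a_1\cdots a_{k-1}s,\ ta_{k+1}\cdots a_m),
\end{equation}
where $(s,t)$ is a cut of $a_k$ in its factor. Cuts with different
values of $k$ are comparable in~$F$. Cuts with the same $k$ have
comparable images, by the choice of the~$F_i$. Therefore
\begin{equation}\label{eq:comparable}
  \text{any two cuts of an element of $F$ have comparable images
    under $\gamma$.}
\end{equation}

For $p\in T^I\times T^I$, let $P(p)$ be the set of elements of $F$
having a cut whose image under $\gamma$ is equivalent to~$p$. Call
$L\subseteq F$ \emph{recognizable} if $\theta^{-1}(L)$ is a union of
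fibers of a homomorphism from $A^+$ onto a member of~\pv V.

\begin{Lemma}\label{l:transfer}
  Let $uv=xy$ in $S$. The pair $p=(\varphi(u),\varphi(v))$ is
  comparable with $(\varphi(x),\varphi(y))$ in each of the following
  cases:
  \begin{enumerate}
  \item the set $L=P(p)$ is recognizable;
  \item $u=\iota_i(a)$ and the set
    $L=\rho_i(a)\,\gamma^{-1}(\varphi(v))$ is recognizable.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  The join of the kernel of $\theta$ with that of a recognizing
  homomorphism saturates $\theta^{-1}(L)$. Hence $L$ is a union of
  fibers of a homomorphism $\lambda:F\to U$ with $U\in\pv V$. The
  mappings $(\lambda,\gamma)\circ\rho_i$ induce a continuous
  homomorphism $\Lambda:S\to U\times T$, whose second component is
  $\varphi$ and whose image is $(\lambda,\gamma)(F)$. Choose preimages
  $u',v',x',y'\in F$ of $\Lambda(u),\Lambda(v),\Lambda(x),\Lambda(y)$
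  under $(\lambda,\gamma)$, taking $u'=\rho_i(a)$ in case~(2). Then
  $u'v'\in L$ and $\lambda(u'v')=\lambda(x'y')$, so that
  $x'y'\in L\subseteq P(p)$. Now apply~\eqref{eq:comparable}
  to~$x'y'$.
\end{proof}

\subsection{Two families of recognizable sets}

We distinguish two cases, according to whether \pv V contains the
pseudovariety \pv{Sl} of finite semilattices.

\begin{Lemma}\label{l:Sl}
  If $\pv{Sl}\subseteq\pv V$, then every set $P(p)$ is recognizable.
\end{Lemma}

\begin{proof}
  The semigroup $F_i^0$, obtained by adjoining a new zero to $F_i$, is
  a quotient of $F_i\times\{0,1\}$ and so belongs to~\pv V. Let
  $\zeta_i:A^+\to F_i^0$ fix the letters in $F_i$ and send the others
  to~$0$. View $\psi_0=(\psi,\zeta_1,\ldots,\zeta_n)$ as a
  homomorphism onto its image, and put $\psi_1=\psi_0^\KR$ and
  $\psi_2=\psi_1^\KR$. All three images belong to~\pv V.

  Write $w\in A^*$ as $zw'$, where $z$ is its longest prefix with all
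  letters in~$F_i$. We claim that $\psi_1(w)$ determines $\theta(z)$
  and $\psi(w')$. If $\zeta_i(w)\neq0$, then these are $\zeta_i(w)$
  and~$I$. Otherwise $w'=bw''$ with $b\in A\setminus F_i$, and
  $(\psi_0(z),b,\psi_0(w''))$ is the only edge of $p_w$ in
  $\Gamma_{\psi_0}$ along which the $\zeta_i$-coordinate of the first
  component changes from nonzero to zero. Every edge with this
  behavior is a transition edge, so this edge is determined by
  $\psi_1(w)$, and the claim follows. The dual claim holds for
  suffixes.

  Suppose that $\psi_2(w)=\psi_2(\tilde w)$ and $\theta(w)\in P(p)$.
  We must show that $\theta(\tilde w)\in P(p)$. By~\eqref{eq:cuts},
  there are a factorization $w=w_1zw_2$, where $z$ is a maximal block
  of letters from some $F_i$, and a cut $(s,t)$ of $\theta(z)$ in
  $F_i$, such that $p$ is equivalent to
  \[
    q=(\psi(w_1)\gamma(s),\ \gamma(t)\psi(w_2)).
  \]
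  Consider the segment labeled by this block in the path $p_w$
  of~$\Gamma_{\psi_1}$. The pair $q$ lies between the images in
  $T^I\times T^I$ of the two ends of the segment.

  If the segment has no transition edge, then its ends are equivalent
  to each other and, by Lemma~\ref{l:congruence}(1), to a vertex
  of~$p_{\tilde w}$. Hence $q$ is equivalent to the image of a cut
  of~$\theta(\tilde w)$.

  Otherwise, some edge of the segment lies on $p_{\tilde w}$. This
  means that $z=z_1az_2$ and $\tilde w=y_1ay_2$, with $a\in F_i$,
  $\psi_1(y_1)=\psi_1(w_1z_1)$ and $\psi_1(y_2)=\psi_1(z_2w_2)$. By
  the claim and its dual, $\tilde w=\tilde w_1\tilde z\tilde w_2$ with
  $\theta(\tilde z)=\theta(z)$ and $\psi(\tilde w_j)=\psi(w_j)$ for
  $j=1,2$. Then $q$ is itself the image of a cut
  of~$\theta(\tilde w)$.
\end{proof}

If $\pv{Sl}\nsubseteq\pv V$ and $U\in\pv V$, then every product of
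more than $|U|$ elements of $U$ lies in the minimum ideal $K(U)$.
Indeed, two prefixes of such a product have the same value, so the
product has an idempotent factor~$e$. For $k\in K(U)$, the idempotent
power $f$ of $eke$ lies in $K(U)$, and $\{e,f\}$ is a semilattice,
whence $e=f$.

\begin{Lemma}\label{l:noSl}
  Suppose that $\pv{Sl}\nsubseteq\pv V$. If $c\in F_i$ is such that
  $\gamma(c)\notin T^2$, then $c\,\gamma^{-1}(t)$ is recognizable for
  every $t\in T$.
\end{Lemma}

\begin{proof}
  For $f,g\in F^I$, we have
  \begin{equation}\label{eq:cancel}
    cf=cg\implies\gamma(f)=\gamma(g),
  \end{equation}
  because $(\gamma(c),\gamma(f))$ and $(\gamma(c),\gamma(g))$ are
  comparable by~\eqref{eq:comparable}, while
  $\gamma(c)\notin\gamma(c)T$.

  Let $N>|F_i|$, and define $\chi_0=\psi$ and
  $\chi_{k+1}=\chi_k^\KR$. The first edge of $p_w$ is always a
  transition edge, so $\chi_{k+1}(w)$ determines the first letter of
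  $w$ and the image of the rest of $w$ under~$\chi_k$. Consequently,
  two distinct words with the same image under $\chi_N$ have the form
  $zw$ and $z\tilde w$, where $|z|=N$ and $\psi(w)=\psi(\tilde w)$.

  Suppose that $\theta(zw)\in c\,\gamma^{-1}(t)$. The first letter $d$
  of the normal form of $\theta(zw)$ then lies in~$cF_i^I$. If $z$ has
  a letter outside $F_i$, then the normal form of $\theta(z)$ also
  begins with~$d$. If not, then $\theta(z)\in K(F_i)$ and
  $d\in\theta(z)F_i^I$, so that $\theta(z)\in dF_i^I$. In both cases,
  $\theta(z)=cg$ for some $g\in F^I$. By~\eqref{eq:cancel}, we get
  $t=\gamma(g)\psi(w)=\gamma(g)\psi(\tilde w)$, and therefore
  $\theta(z\tilde w)\in c\,\gamma^{-1}(t)$. Since the image of
  $\chi_N$ belongs to~\pv V, the lemma follows.
\end{proof}

The reduction to the minimum ideal in the following proof is modeled
on \cite[Section~7]{AC17}.

\begin{proof}[Proof of Theorem~\ref{t:general}]
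  If $\pv{Sl}\subseteq\pv V$, then it suffices to combine
  Lemmas~\ref{l:compact}, \ref{l:transfer}(1) and~\ref{l:Sl}. Assume
  that $\pv{Sl}\nsubseteq\pv V$.

  Let $D$ be the set of all $u\in S$ such that, for every $v\in S^I$,
  the pair $(u,v)$ is comparable with every cut of~$uv$. It is closed
  under multiplication. Indeed, let $a,b\in D$ and $abv=xy$. Either
  $(x,y)\leq(a,bv)\leq(ab,v)$, or $x=at$ and $bv=ty$ for some
  $t\in S^I$. In the latter case $(b,v)$ and $(t,y)$ are comparable,
  and hence so are $(ab,v)$ and $(x,y)$.

  Next, let $u\in S\setminus S^2$. The set
  $S^2\cup\bigcup_i\iota_i(S_i)$ is closed and dense, so
  $u=\iota_i(a)$ for some $i$ and $a\in S_i$. Suppose that $(u,v)$ is
  incomparable with a cut $(x,y)$ of $uv$, so that $v,x,y\in S$. By
  Lemma~\ref{l:compact}, and since $S^2$ is closed, there is a finite
  quotient $\varphi:S\to T$ that keeps the two cuts incomparable and
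  satisfies $\varphi(u)\notin T^2$. This contradicts
  Lemmas~\ref{l:transfer}(2) and~\ref{l:noSl}. Hence
  $S\setminus S^2\subseteq D$.

  An element outside $K=\bigcap_{m\geq1}S^m$ has a factorization of
  maximum length. Its factors lie in $S\setminus S^2$, so the element
  belongs to~$D$. Now let $uv=xy$ in~$S$. We have shown that $(u,v)$
  and $(x,y)$ are comparable if $u$ or $x$ lies outside~$K$. By the
  dual argument, the same holds if $v$ or $y$ does. If all four
  elements lie in $K$, then every finite quotient maps them into the
  minimum ideal, which is completely simple. Completely simple
  semigroups are equidivisible~\cite{MS}, so Lemma~\ref{l:compact}
  completes the proof.
\end{proof}

Theorem~\ref{t:general} answers the second question of
\cite[Problem~9.3]{AC22}, and the first one for finite families. For
an infinite family, our argument gives no common bound on the orders
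of the semigroups~$F_i$, and so it does not settle the remaining case.

\begin{Problem}
  Does Theorem~\ref{t:general} extend to infinite families of
  equidivisible pro-\pv V semigroups?
\end{Problem}

\end{document}
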